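\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Questions}[Theorem]{Questions}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Groups with Nuclear Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22A05, 43A40, 46A11}

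\keywords{character group, nuclear group, $k_\omega$--space, $\aleph_0$--space, rapidly decreasing sequence, strongly reflexive group}

\begin{abstract}
Au\ss enhofer proved that a nuclear $k_\omega$--group has a nuclear dual and is strongly reflexive. We characterize the groups with nuclear dual among all reflexive groups and all complete locally quasi--convex groups. We deduce that nuclearity passes to the dual group, and back, in a class which contains the $k_\omega$--groups, the complete $k$--groups with an $\omega^\omega$--base and the reflexive $\aleph_0$--groups, provided they are locally quasi--convex. Finally we construct a strongly reflexive Polish group which is not nuclear and a strongly reflexive group which is not a $k$--space. This answers both of Au\ss enhofer's questions.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Grothendieck says that the strong dual of a nuclear Fr\'echet space is nuclear. This fails for general nuclear spaces, and Pietsch described by his property (B) those for which it remains true (\cite{Pietsch}). Banaszczyk's nuclear groups (\cite{Buch}) include the nuclear locally convex spaces and the locally compact abelian groups, and they are stable under subgroups, Hausdorff quotients and products. So the same problem arises for Pontryagin duality.

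We fix the terminology first. All groups are abelian, all topological groups are Hausdorff, and $\T=\R/\Z$. The {\bf dual group} $G^\wedge$ consists of the continuous homomorphisms $G\to\T$ and carries the compact--open topology. The evaluation map $\alpha_G:G\to G^{\wedge\wedge}$ is continuous if and only if the compact subsets of $G^\wedge$ are equicontinuous. If $\alpha_G$ is a topological isomorphism, $G$ is {\bf reflexive}. It is {\bf strongly reflexive} if the closed subgroups and the Hausdorff quotients of both $G$ and $G^\wedge$ are reflexive. We call $G$ {\bf quasi--complete} if its closed precompact subsets are compact. A space is {\bf hemicompact} if its compact subsets have a countable cobasis, and a {\bf $k_\omega$--space} is a hemicompact $k$--space.

The dual of a metrizable nuclear group is nuclear ((16.1) in \cite{Buch}, (20.36) in \cite{Diss}). Our starting point is the following counterpart, which is (6.11) and (6.12) in \cite{Aus}.

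\begin{Theorem}[Au\ss enhofer]\label{old}
A nuclear $k_\omega$--group has a completely metrizable nuclear dual and is strongly reflexive.
\end{Theorem}

In (6.19) of \cite{Aus} it is asked whether strongly reflexive groups must be nuclear, and whether they must be $k$--spaces. We know of no earlier answer.

Our first result, \ref{char}, is a necessary and sufficient condition. Let $G$ be reflexive, or quasi--complete and locally quasi--convex. Then {\em $G^\wedge$ is nuclear if and only if every compact subset of $G$ lies in the sum of a compact subgroup and the quasi--convex hull of a rapid sequence.} Rapid sequences play the role of rapidly decreasing ones. The same method gives a group version of the K\=omura--K\=omura embedding theorem (\cite{KK}).

The main theorem, \ref{Main}, verifies this condition in a large class. Call $G$ {\bf countably separated} if there is a countable family $\cN$ of subsets with the following property: for every compact set $K$ and every neighborhood $U$ of $0$ there is $N\in\cN$ such that finitely many translates of $N$ cover $K$ and finitely many translates of $U$ cover $N$. Metrizable groups and $k_\omega$--groups are the two extreme examples, where $N$ is a neighborhood or a compact set. Groups with an $\omega^\omega$--base, groups with a compact resolution swallowing the compact sets, and $\aleph_0$--groups are countably separated as well. For a locally quasi--convex group $G$ with continuous $\alpha_G$ we prove that {\em $G$ is nuclear if and only if $G^\wedge$ is nuclear, provided that $G$ is countably separated and both groups are quasi--complete, or that $G$ is an $\aleph_0$--space.} Examples show that countable separation, the continuity of $\alpha_G$ and the quasi--completeness assumption cannot be omitted from the first case.

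Finally, both questions of \cite{Aus} have a negative answer (\ref{counter}). The converse of the second assertion of \ref{old} fails even for $k_\omega$--groups.

The plan is as follows. In section 2 we measure the pairing between a set of elements and a set of characters by its approximate rank, and estimate this rank in nuclear groups. In section 3 we turn rank estimates into rapid sequences and obtain the characterization. Section 4 contains the main theorem, whose proof does not use \ref{old}. The strongly reflexive groups are constructed in section 5.

\section{A property of pairings with nuclear groups}

Let $G$ and $X$ be groups with a biadditive pairing $G\times X\to\T$, $(x,\chi)\mapsto\chi(x)$. All notation below is also used with $G$ and $X$ interchanged.

\begin{Notation}
We write $|\theta|$ for the distance of $\theta\in\T$ from $0$, and $\langle x,\chi\rangle$ for the representative of $\chi(x)$ in $(-\frac12,\frac12]$. For $B\subseteq X$ and $\delta>0$ put
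$$\|x\|_B=\sup_{\chi\in B}|\chi(x)|,\qquad B^\delta=\{x\in G:\|x\|_B\le\delta\},\qquad B^\circ=B^{1/4}.$$
Thus $B^\circ$ is the {\bf polar} of $B$. For $X=G^\wedge$, the set $A^{\circ\circ}$ is the {\bf quasi--convex hull} of $A\subseteq G$, and $G$ is {\bf locally quasi--convex} if it has a neighborhood basis at $0$ of sets with $U=U^{\circ\circ}$.

Let $[n]A=\{jx:x\in A,\ |j|\le n\}$, and let $\Sigma_nA$ be the set of sums of at most $n$ elements of $A\cup-A$. We write $A\prec A'$ if $A\subseteq F+A'$ for a finite set $F$. We write $A\perp B$ if $A\prec B^\delta$ for all $\delta>0$, that is, if $A$ is totally bounded for $\|\cdot\|_B$.
\end{Notation}

We shall often use the elementary fact
\begin{equation}\label{mult}
|j\theta|\le\tfrac14\ \text{ for } j=1,\dots,n\quad\Longrightarrow\quad|\theta|\le\tfrac1{4n}.
\end{equation}

\begin{Lemma}\label{perp}
Let $A\subseteq G$, $B\subseteq X$ and $\delta>0$.
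\begin{itemize}
\item[(i)] If $A\prec B^\delta$ then $B\prec A^{3\delta}$. In particular, $A\perp B$ if and only if $B\perp A$.
\item[(ii)] If $A\perp B$ then $(A^\delta)^\circ\perp B$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $A\subseteq F+B^\delta$ with $F$ finite. Split $B$ into finitely many sets of $\|\cdot\|_F$--diameter at most $\delta$. If $\chi,\chi'$ lie in the same set, then $\|\chi-\chi'\|_A\le\delta+2\delta$.

(ii) By (i) and \eqref{mult}, $B\prec A^{\delta/n}\subseteq((A^\delta)^\circ)^{1/(4n)}$ for every $n$. Apply (i) again.
\end{proof}

\begin{Definition}
For $A\subseteq G$, $B\subseteq X$ and $t>0$, let $\rk_t(A,B)$ be the least rank (possibly $\infty$) of a matrix $R:A\times B\to\R$ such that $|R(x,\chi)-\langle x,\chi\rangle|\le t$ for all $x\in A$, $\chi\in B$. For $m\in\N$ put
$$\rho_m(A,B)=\sup_{t>0}\,t^{1/m}\rk_t(A,B).$$
\end{Definition}

These quantities are symmetric and increase with $A$ and $B$. Moreover $\rk_t=0$ for $t\ge\frac12$.

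\begin{Lemma}\label{rank}
\begin{itemize}
\item[(i)] $\rho_m(A,B)$ is the supremum of $\rho_m(A,S)$ over the finite sets $S\subseteq B$.
\item[(ii)] If $t\le\frac12$ and $r=\rk_t(A,B)<\infty$, then $\Sigma_nA$ is the union of at most $(3/t)^r$ sets of $\|\cdot\|_B$--diameter at most $4nt$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The matrices $R$ admitted in the definition of $\rk_t(A,B)$ form a compact subset of $\R^{A\times B}$. Having rank at most $r$ on $A\times S$ is a closed condition. By compactness, $\rk_t(A,B)=\sup_S\rk_t(A,S)$.

(ii) Take an admissible $R$ of rank $r$. Its rows lie in the unit ball of an $r$--dimensional subspace of $\ell^\infty(B)$. For each $y\in\Sigma_nA$ fix a representation $y=\sum\pm x_i$ and put $R_y=\sum\pm R(x_i,\cdot)$. Then $\|R_y\|\le n$, and modulo $1$ the number $R_y(\chi)$ differs from $\chi(y)$ by at most $nt$. The ball of radius $n$ in our subspace is covered by at most $(1+2/t)^r\le(3/t)^r$ balls of radius $nt$. If $R_y$ and $R_{y'}$ lie in one of them, then $\|y-y'\|_B\le4nt$.
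\end{proof}

\begin{Definition}
For symmetric convex subsets $P,Q$ of a real vector space, $d_k(P,Q)$ is the infimum of all $s>0$ such that $P\subseteq sQ+E_0$ for a subspace $E_0$ of dimension less than $k$.

A topological group $G$ is {\bf nuclear} if for all $m\in\N$, $c>0$ and every neighborhood $U$ of $0$ there are a neighborhood $W$ of $0$, a vector space $E$, symmetric convex sets $P,Q\subseteq E$, a subgroup $H\le E$ and a homomorphism $\varphi:H\to G$ with
$$d_k(P,Q)\le ck^{-m}\quad(k\in\N),\qquad W\subseteq\varphi(H\cap P),\qquad\varphi(H\cap Q)\subseteq U.$$
\end{Definition}

Nuclear groups are locally quasi--convex ((8.5) in \cite{Buch}). The only deep tool we need is Banaszczyk's theorem on the lifting of characters.

\begin{Lemma}[Banaszczyk]\label{lift}
For every $m\in\N$ there is $\gamma_m>0$ with the following property. Let $P,Q$ be symmetric convex sets with $d_k(P,Q)\le\gamma_mk^{-m-4}$ for all $k$, and let $E$ be the span of $P$. Then there is a symmetric convex set $Z$ with $P\subseteq Z\subseteq E$ such that
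\begin{itemize}
\item[(i)] $d_k(P,Z)\le\frac12k^{-m}$ for all $k$;
\item[(ii)] if $H\le E$ and $\psi:H\to\T$ is a homomorphism with $|\psi|\le\frac14$ on $H\cap Q$, then there is a linear form $f$ on $E$ with $f\equiv\psi$ modulo $1$ on $H$ and $|f|\le\frac14$ on $Z$.
\end{itemize}
\end{Lemma}

\begin{proof}
This is the combination of (2.14), (2.15) and (8.1) in \cite{Buch} which is carried out at the beginning of the proof of (5.11) in \cite{Aus}. The set $Z$ is the ball called $B_r$ there.
\end{proof}

\begin{Theorem}\label{small}
Let $G$ be a nuclear group, let $B\subseteq X$ be such that $B^\circ$ is a neighborhood of $0$, and let $m\in\N$.
\begin{itemize}
\item[(i)] There is a neighborhood $W$ of $0$ with $\rho_m(W,B)\le1$ and $W\perp B$.
\item[(ii)] If $K\subseteq G$ is compact and $B\subseteq K^\circ$, then $\rho_m(K,B)<\infty$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) Apply the definition of nuclearity to $m+4$, $\gamma_m$ and $U=B^\circ$. Intersecting $H$ with the span of $P$, we obtain from \ref{lift} a set $Z$ and, for each $\chi\in B$, a linear form $f_\chi$ which lifts $\chi\circ\varphi$. For $x\in W$ choose $h_x\in H\cap P$ with $\varphi(h_x)=x$. Since $|f_\chi(h_x)|\le\frac14$, we have $\langle x,\chi\rangle=f_\chi(h_x)$.

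Given $t>0$, let $k=\lfloor t^{-1/m}\rfloor+1$. There is a subspace $E_0$ of dimension less than $k$ such that each $h_x$ lies in $e_x+k^{-m}Z$ for some $e_x\in E_0$. The matrix $R(x,\chi)=f_\chi(e_x)$ has rank at most $t^{-1/m}$ and differs from $\langle x,\chi\rangle$ by at most $k^{-m}\le t$. Hence $\rho_m(W,B)\le1$, and $W\perp B$ follows from \ref{rank}(ii).

(ii) We may assume $W\subseteq B^{1/8}$. Cover $K$ by sets $x_1+W,\dots,x_n+W$ with $x_i\in K$. For $w\in W$ and $\chi\in B$ we have $\langle x_i+w,\chi\rangle=\langle x_i,\chi\rangle+\langle w,\chi\rangle$, because the right hand side has absolute value at most $\frac38$. Thus $\rk_t(K,B)\le n+t^{-1/m}$.
\end{proof}

\section{A characterization of groups with nuclear dual}

In a group one cannot divide by scalars, so there is no orthonormal basis from which a rapidly decreasing sequence could be made. We use maximal dissociated sets instead, as in Chang's covering argument (\cite{Chang}).

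\begin{Definition}
A sequence $(x_n)$ in a topological group is {\bf rapid} if $\bigcup_n[n^m]\{x_n\}$ is relatively compact for every $m\in\N$.
\end{Definition}

In a locally convex space this means that $n^mx_n\to0$ for every $m$.

\begin{Lemma}\label{greedy}
Let $K\subseteq G$, and let $V_i\subseteq X$ and $m_i\in\N$ satisfy $\rho_{36m_i}(K,V_i)<\infty$ for $i\in\N$. Then there is a sequence $(x_n)$ in $G$ such that
\begin{itemize}
\item[(i)] $n^{m_i}\|x_n\|_{V_i}\to0$ for every $i$;
\item[(ii)] for every $x\in K$ there is a sequence $(z_j)$ in $G$ with $x-z_j\in\{x_n:n\in\N\}^{\circ\circ}$ for all $j$ and $\|z_j\|_{V_i}\to0$ for every $i$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $c_i=\rho_{36m_i}(K,V_i)$ and $q_j=2^{2^j}$ for $j\ge0$. Choose integers $\iota(j)\ge0$ with $\iota(0)=0$ which tend to infinity so slowly that
\begin{equation}\label{slow}
20\cdot2^j\sum_{i\le\iota(j+1)}m_ic_i<q_j^{1/2}\qquad(j\ge0).
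\end{equation}
Let
$$S_j=\{z\in G:\|z\|_{V_i}\le q_j^{-7m_i}\text{ for }1\le i\le\iota(j)\},\qquad A_j=S_j\cap\Sigma_{q_j}K.$$
Then $K\subseteq A_0$. Call a finite set $F\subseteq A_j$ {\em free} if no sum $\sum_{f\in F}\eps_ff$ with $\eps_f\in\{0,\pm1\}$, not all zero, belongs to $S_{j+1}$.

We claim that a free set has fewer than $q_j$ elements. For $i\le\iota(j+1)$ apply \ref{rank}(ii) to $K$ and $V_i$ with $n=q_j^2$ and $t=q_j^{-18m_i}$. The rank is at most $c_iq_j^{1/2}$, we have $3/t\le q_j^{20m_i}$, and $4nt\le q_{j+1}^{-7m_i}$. Intersect the resulting covers. By \eqref{slow}, $\Sigma_{q_j^2}K$ is the union of fewer than $2^{q_j}$ sets whose difference sets lie in $S_{j+1}$. If $F\subseteq A_j$ has $q_j$ elements, two of its $2^{q_j}$ subsets therefore have sums in the same set, and $F$ is not free. This proves the claim.

Let $F_j$ be a maximal free subset of $A_j$. By maximality, every $y\in A_j$ can be written as $y=\sum_{f\in F_j}\eps_ff+z$ with $\eps_f\in\{0,\pm1\}$ and $z\in S_{j+1}$. As $|F_j|<q_j$, we have $z\in\Sigma_{q_j^2}K$, and so $z\in A_{j+1}$. By induction every $x\in K$ has representations
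\begin{equation}\label{expand}
x=\sum_{l<j}\sum_{f\in F_l}\eps_ff+z_j,\qquad z_j\in A_j.
\end{equation}

Let $(x_n)$ list, one after the other, the blocks $\{0\}\cup\{kf:f\in F_j,\ 1\le k\le q_j^2\}$, $j\ge0$. Block $j$ has at most $q_j^3$ elements, so its terms have index $n\le q_j^4$. For these terms and $i\le\iota(j)$,
$$n^{m_i}\|x_n\|_{V_i}\le q_j^{4m_i+2-7m_i}\le q_j^{-1}.$$
This proves (i). If $\chi\in\{x_n\}^\circ$, then $|\chi(f)|\le1/(4q_l^2)$ for $f\in F_l$ by \eqref{mult}. Hence \eqref{expand} gives $|\chi(x-z_j)|\le\sum_l1/(4q_l)\le\frac14$. Since $z_j\in S_j$, (ii) follows.
\end{proof}

\begin{Lemma}\label{suff}
Let $G$ be a topological group and $X$ a topological subgroup of $G^\wedge$. Suppose that for every compact $K\subseteq G$ there are a compact subgroup $C$ and a rapid sequence $(x_n)$ with $K\subseteq C+\{x_n\}^{\circ\circ}$, the polars being taken for the pair $(G,X)$. Then $X$ is nuclear.
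\end{Lemma}

\begin{proof}
Let $m$, $c$ and a basic neighborhood $K^\circ$ be given, and fix an integer $a\ge1/c$. The set $C\cup\bigcup_n[an^m]\{x_n\}$ is relatively compact, so its polar $V$ is a neighborhood of $0$. Each $\chi\in V$ annihilates $C$ and satisfies $|\langle x_n,\chi\rangle|\le1/(4an^m)$. In $E=\R^\N\times\R^{(V)}$ let $H$ be the group freely generated by the vectors $h_\chi=((\langle x_n,\chi\rangle)_n,e_\chi)$, $\chi\in V$, and put $\varphi(h_\chi)=\chi$. Let
$$P=\{\xi:|\xi_n|\le1/(4an^m)\ \forall n\}\times\R^{(V)},\qquad Q=\{\xi:|\xi_n|\le1/4\ \forall n\}\times\R^{(V)}.$$
Then $d_k(P,Q)\le ck^{-m}$ and $V\subseteq\varphi(H\cap P)$. An element of $\varphi(H\cap Q)$ annihilates $C$ and belongs to $\{x_n\}^\circ$. Hence it belongs to $K^\circ$.
\end{proof}

\begin{Theorem}\label{char}
Let $G$ be a topological group in which the quasi--convex hull of every compact set is compact. The following assertions are equivalent:
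\begin{itemize}
\item[(i)] $G^\wedge$ is nuclear.
\item[(ii)] For every compact $K\subseteq G$ there are a compact subgroup $C\le G$ and a rapid sequence $(x_n)$ in $G$ such that $K\subseteq C+\{x_n:n\in\N\}^{\circ\circ}$.
\end{itemize}
\end{Theorem}

The hypothesis holds in every reflexive group, since polars of neighborhoods are compact. By \ref{perp}(ii) it holds in every quasi--complete locally quasi--convex group.

\begin{proof}
(ii)$\Rightarrow$(i) is \ref{suff}. Assume (i) and let $K$ be compact. By \ref{small}(i), applied to $G^\wedge$, there are compact sets $L_m\subseteq G$ such that $V_m=L_m^\circ$ satisfies $\rho_{36m}(K,V_m)\le1$. Apply \ref{greedy} to the pairs $(V_m,m)$. For large $n$ the set $[n^m]\{x_n\}$ lies in the compact set $V_m^\circ$, so $(x_n)$ is rapid. The closed subgroup $C=\{z:\|z\|_{V_1}=0\}$ lies in $V_1^\circ$ and is compact. For $x\in K$, the sequence $(z_j)$ is eventually in $V_1^\circ$ and has a cluster point $z$. Since $\|\cdot\|_{V_1}$ is lower semicontinuous, $z\in C$. Since $\{x_n\}^{\circ\circ}$ is closed, it contains $x-z$.
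\end{proof}

Let $\T_s$ denote the group $\T^\N$ with the neighborhood basis $O_m=\{\theta:|\theta_n|\le(n+1)^{-m}\ \forall n\}$, $m\in\N$. It is nuclear, as one sees by taking $E=H=\R^\N$ in the definition.

\begin{Corollary}\label{embed}
A topological group is nuclear if and only if it embeds in a product of discrete groups and copies of $\T_s$.
\end{Corollary}

\begin{proof}
Subgroups of such products are nuclear by (7.5), (7.6) and (7.10) in \cite{Buch}. Let $G$ be nuclear and let $U=U^{\circ\circ}$ be a neighborhood of $0$. Choose neighborhoods $W_m$ with $\rho_{36m}(U^\circ,W_m)\le1$. Lemma \ref{greedy}, with the two groups interchanged, yields characters $\chi_n$. By \ref{greedy}(i), the map $f:G\to\T_s$, $x\mapsto(\chi_n(x))$, is continuous. Let $O$ be the open subgroup generated by $W_1$, and let $x\in O\cap f^{-1}(O_2)$. For $\chi\in U^\circ$, \ref{greedy}(ii) gives characters $z_j$ with $|(\chi-z_j)(x)|\le\frac14$ and $z_j(x)\to0$. Hence $x\in U$. So the maps $G\to G/O\times\T_s$ obtained for all $U$ define an embedding.
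\end{proof}

\section{Countably separated groups}

In the notation of section 2, $G$ is countably separated if there is a countable family $\cN$ such that for every compact set $K$ and every neighborhood $U$ of $0$ some $N\in\cN$ satisfies
$$K\prec N\prec U.$$
The name is borrowed from the theory of gaps (\cite{Tod}). Recall that a regular space is an {\bf $\aleph_0$--space} if it has a countable {\bf pseudobase}: whenever a compact set $K$ lies in an open set $O$, some member $N$ satisfies $K\subseteq N\subseteq O$ (\cite{Michael}).

\begin{Proposition}\label{class}
Each of the following conditions implies that $G$ is countably separated.
\begin{itemize}
\item[(i)] $G$ is metrizable, or has an open hemicompact subgroup, or is an $\aleph_0$--space.
\item[(ii)] $G$ has an $\omega^\omega$--base, that is, a neighborhood basis $(U_a)_{a\in\N^\N}$ at $0$ with $U_b\subseteq U_a$ for $a\le b$.
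\item[(iii)] $G$ has a compact resolution swallowing the compact sets, that is, a cobasis $(K_a)_{a\in\N^\N}$ of its compact sets with $K_a\subseteq K_b$ for $a\le b$.
\item[(iv)] $G$ is a countable product of countably separated groups.
\end{itemize}
\end{Proposition}

\begin{proof}
In (i) take a countable neighborhood basis, a countable cobasis of the compact sets of the subgroup, or a pseudobase. In (iv) take the sets $N_1\times\dots\times N_r\times\prod_{i>r}G_i$.

For (ii) and (iii) we use a standard device (cf. \cite{CKS}). For a finite sequence $s$ let $N_s$ be the intersection of the $U_b$, respectively the union of the $K_b$, over all $b$ extending $s$. In case (ii) choose $a$ with $U_a\subseteq U$, so that $N_{a|k}\subseteq U$ for all $k$. Suppose that $K\not\prec N_{a|k}$ for all $k$. Then for each $k$ there are $b_k$ extending $a|k$ and $y_1,\dots,y_k\in K$ with $y_j-y_i\notin U_{b_k}$ for $i<j$. The supremum $b=\sup_kb_k$ exists in $\N^\N$. So $K$ contains arbitrarily long $U_b$--separated sequences, which is impossible. In case (iii) choose $a$ with $K\subseteq K_a$. If $N_{a|k}\not\prec U$ for all $k$, the same argument produces arbitrarily long $U$--separated sequences in one compact set $K_b$.
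\end{proof}

We call two paired topological groups $G$, $X$ a {\bf dual pair} if the polars of the compact subsets of either group form a neighborhood basis at $0$ of the other. Then each group is a topological subgroup of the dual of the other. A set $A\subseteq G$ is precompact if and only if $A\perp B$ for all compact $B\subseteq X$. We consider two symmetric conditions on a dual pair:
\begin{itemize}
\item[(I)] both groups are quasi--complete and countably separated;
\item[(II)] both groups are $\aleph_0$--spaces.
\end{itemize}
Let $\cN$ be a countable separating family of $G$ in case (I), and a countable pseudobase of $G$ in case (II).

The next lemma assembles finite pieces into one relatively compact set. This idea is used in (3.4) and (5.14) of \cite{Aus} with a countable neighborhood basis. Here the sets from which the pieces are taken need not be neighborhoods.

\begin{Lemma}\label{key}
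Let $(G,X)$ be a dual pair satisfying {\rm(I)} or {\rm(II)}, and let $G$ be nuclear. Let $K\subseteq G$ and $B\subseteq X$ be compact and $m\in\N$. Then there are $r\in\N$ and a finite union $N$ of members of $\cN$ such that $V=(N\cup K)^{1/r}$ satisfies
$$V^\circ\perp B\qquad\text{and}\qquad\rho_m(K,V)<\infty.$$
\end{Lemma}

\begin{proof}
By \ref{small}(i) there is an open neighborhood $W$ of $0$ with $W\perp B$. Let $N_1,N_2,\dots$ list the members $N$ of $\cN$ with $N\prec W$, with repetitions if necessary. For every compact $L\subseteq G$ there is $i$ with $L\prec N_i$. In case (II) we can even achieve $L\subseteq N_i$, since $L$ lies in an open set $F+W$ with $F$ finite. Put
$$M_j=(N_1\cup\dots\cup N_j\cup K)^{1/(j+3)}\subseteq K^\circ.$$
As $N_1\cup\dots\cup N_j\cup K\perp B$, we have $M_j^\circ\perp B$ by \ref{perp}(ii). It remains to find $j$ with $\rho_m(K,M_j)<\infty$.

Suppose there is none. By \ref{rank}(i) there are finite sets $S_j\subseteq M_j$ with $\rho_m(K,S_j)\ge j$. List $S_1,S_2,\dots$ as one sequence $S$. It tends to $0$ uniformly on each $N_i$. In case (II), $S$ is therefore a null sequence in $X$. In case (I), let $L\subseteq F+N_i$ with $F$ finite. The set $S$ is totally bounded for $\|\cdot\|_F$ and for $\|\cdot\|_{N_i}$, hence for $\|\cdot\|_L$. So $S$ is precompact.

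In both cases $S$ is relatively compact, and $S^\circ$ is a neighborhood of $0$ in $G$. Since $S\subseteq K^\circ$, \ref{small}(ii) gives $\rho_m(K,S)<\infty$. This contradicts the choice of the $S_j$.
\end{proof}

\begin{Proposition}\label{pair}
Let $(G,X)$ be a dual pair satisfying {\rm(I)} or {\rm(II)}. If $G$ is nuclear, so is $X$.
\end{Proposition}

\begin{proof}
We verify the hypothesis of \ref{suff} for a compact set $K\subseteq G$. Consider all pairs $(V,m)$ such that $\rho_{36m}(K,V)<\infty$ and $V=(N\cup K)^{1/r}$, where $r\in\N$ and $N$ is a finite union of members of $\cN$. There are only countably many of them.

In case (II) we add further pairs. Choose a point in each nonempty finite intersection of members of a countable pseudobase of $X$. This gives a countable set $D$ such that every element of $X$ is the limit of a sequence in $D$. We add the pairs $(\{\chi\},m)$ with $\chi\in D$ and $m\in\N$; for these the rank is at most $1$.

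Apply \ref{greedy} to all these pairs. Put $Y_m=\bigcup_n[n^m]\{x_n\}$. For every compact $B\subseteq X$, \ref{key} provides a pair $(V,m)$ in our list with $V^\circ\perp B$. All but finitely many elements of $Y_m$ lie in $V^\circ$. Hence $Y_m$ is precompact. For the same reason each sequence $(z_j)$ from \ref{greedy}(ii) is precompact, and so is the closed subgroup
$$C=\{z\in G:\|z\|_V=0\text{ for all $V$ in the list}\}.$$

In case (I) it follows that $(x_n)$ is rapid, that $C$ is compact, and that $(z_j)$ has a cluster point, which lies in $C$. Hence $K\subseteq C+\{x_n\}^{\circ\circ}$.

In case (II) we claim that a precompact sequence $A=(y_k)$ with $\chi(y_k)\to0$ for all $\chi\in D$ tends to $0$. Let $\chi\in X$, take $\chi_l\in D$ with $\chi_l\to\chi$, and let $B_0$ be the compact set $\{0\}\cup\{\chi-\chi_l:l\in\N\}$. For $\delta>0$ we have $A\subseteq F+B_0^\delta$ with $F$ finite, whence $\limsup_l\|\chi-\chi_l\|_A\le\delta$. So $\chi_l\to\chi$ uniformly on $A$, and $\chi(y_k)\to0$. If now $B\subseteq X$ is compact, then $B\subseteq F'+A^\delta$ with $F'$ finite, by \ref{perp}(i). Hence $\limsup_k\|y_k\|_B\le\delta$, which proves the claim.

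The claim applies to $(z_j)$ and to the sequence which lists the sets $[n^m]\{x_n\}$ in order. Thus $(x_n)$ is rapid and $K\subseteq\{x_n\}^{\circ\circ}$.
\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{Main}
Let $G$ be a locally quasi--convex group such that $\alpha_G$ is continuous. Assume that
\begin{itemize}
\item[(i)] $G$ is countably separated, and $G$ and $G^\wedge$ are quasi--complete; or
\item[(ii)] $G$ is an $\aleph_0$--space.
\end{itemize}
Then $G$ is nuclear if and only if $G^\wedge$ is nuclear.
\end{Theorem}

\begin{proof}
The groups $G$ and $G^\wedge$ form a dual pair, because $\alpha_G$ is continuous and polars of neighborhoods are compact. By \ref{pair} and symmetry it suffices to check (I) or (II).

In case (i) we show that the sets $N^{1/12}$, $N\in\cN$, form a separating family for $G^\wedge$. Let $B\subseteq G^\wedge$ and $K\subseteq G$ be compact, and choose $N$ with $K\prec N\prec B^{1/36}$. By \ref{perp}(i), $B\prec N^{1/12}$. Also $K\prec N\subseteq(N^{1/12})^{1/12}$, so \ref{perp}(i) gives $N^{1/12}\prec K^\circ$.

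In case (ii), $G^\wedge$ is an $\aleph_0$--space. Indeed, by \cite{Michael} the continuous maps between two $\aleph_0$--spaces form an $\aleph_0$--space in the compact--open topology, and subspaces of $\aleph_0$--spaces are $\aleph_0$--spaces.
\end{proof}

In particular, a reflexive group which is an $\aleph_0$--space is nuclear if and only if its dual is. Following \cite{Noble}, we call $G$ a {\bf $k$--group} if every homomorphism on $G$ which is continuous on the compact sets is continuous. Every group which is a $k$--space is a $k$--group.

\begin{Corollary}\label{kgroups}
A complete, countably separated, locally quasi--convex $k$--group is nuclear if and only if its dual group is nuclear. A quasi--complete, countably separated, barrelled locally convex space is nuclear if and only if its dual space is nuclear in the compact--open topology.
\end{Corollary}

\begin{proof}
For a $k$--group $G$, the map $\alpha_G$ is continuous (\cite{Noble}). Moreover $G^\wedge$ is complete, because a limit of characters which is uniform on compact sets is continuous on compact sets.

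For a locally convex space $E$ we have $E^\wedge\cong E'_{co}$, and $E$ is a nuclear group if and only if it is a nuclear space ((7.4) and (8.9) in \cite{Buch}). If $E$ is barrelled, precompact subsets of $E'_{co}$ are equicontinuous, hence relatively compact. So \ref{Main}(i) applies.
\end{proof}

Since $k_\omega$--groups are complete, \ref{kgroups} contains the nuclearity assertion of \ref{old}. It also contains the metrizable case, because a metrizable group has the same dual as its completion (\cite{Diss}, \cite{Chasco}). By \ref{class}, it applies to every complete nuclear $k$--group with an $\omega^\omega$--base or with a compact resolution swallowing the compact sets.

\begin{Examples}
In each of the following examples $G$ is nuclear and $G^\wedge$ is not.

(i) {\em Countability is needed.} The group $G=\R^{\omega_1}$ is reflexive, it and its dual are complete, and it has a separating family of cardinality $\aleph_1$. Its dual is the locally convex direct sum $\R^{(\omega_1)}$.

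(ii) {\em The continuity of $\alpha_G$ is needed.} The space $\ell^2$ with its weak topology is quasi--complete, hemicompact and an $\aleph_0$--space. Its dual is the Hilbert space $\ell^2$.

(iii) {\em Quasi--completeness is needed in \ref{Main}(i).} Let $D$ be the group $\ell^2$, embedded in $\T^\cc$ by the characters $x\mapsto(x|y)+\Z$, $y\in\ell^2$. Its unit ball $K$ is compact in $D$. Compact subsets of $D$ are norm bounded, by Glicksberg's theorem for $\R$ and the uniform boundedness principle.

We enlarge $D$ by a standard construction of pseudocompact groups (cf. \cite{ACDT}). Consider the functions from countable subsets of $\cc$ to $\T$. There are $\cc$ of them, and $\cc$ has uncountable cofinality. So, allowing repetitions, we can list them as $(h_\zeta)_{\zeta<\cc}$ with $\dom h_\zeta\subseteq\zeta$, and list their pairs as $(v_\xi,w_\xi)_{\xi<\cc}$ with $\dom w_\xi\subseteq\xi$. Choose $f_\xi,u_\xi\in\T^\cc$ extending $v_\xi,w_\xi$ such that $u_\xi(\zeta)=h_\zeta(\xi)$ whenever $\xi\in\dom h_\zeta$. Let $G\le\T^\cc\times\T^\cc$ be generated by $D\times\{0\}$ and the elements $(f_\xi,u_\xi)$.

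The group $G$ is precompact, so it is nuclear and $\{G\}$ is a separating family. It is $G_\delta$--dense, hence pseudocompact. Compact subsets of the dual of a pseudocompact group are finite (\cite{HM}), so $\alpha_G$ is continuous.

The $u_\xi$ are independent, and every homomorphism from a countable subgroup of $\langle u_\xi:\xi<\cc\rangle$ to $\T$ is the restriction of a coordinate. This forces the compact subsets of $\langle u_\xi:\xi<\cc\rangle$ to be finite (\cite{ACDT}). Therefore every compact $L\subseteq G$ satisfies $L\prec rK$ for some $r$, and then $(rK)^{1/12}\prec L^\circ$ by \ref{perp}(i). If $G^\wedge$ were nuclear, \ref{small}(i) would give such an $L$ with $L^\circ\perp K$. Then $(rK)^{1/12}\perp K$. This is false, as $(rK)^{1/12}$ contains the coordinates given by all $y\in\ell^2$ of norm at most $1/(12r)$.
\end{Examples}

\section{Strongly reflexive groups which are not nuclear}

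We construct a group of sequences whose entries lie in cyclic groups of distinct prime orders. The Chinese remainder theorem will leave it very few closed subgroups, while each cyclic group will look like a torus of high dimension.

\begin{Notation}
Define recursively
$$P_j=2p_1\cdots p_{j-1},\qquad b_j=P_j^{\,j},\qquad p_j\text{ a prime greater than }b_j^{\,b_j^2}\qquad(j\ge1).$$
The primes $p_j$ are distinct. Let $Z_j\le\T$ be the subgroup of order $p_j$, and put
$$\nu_j(\theta)=\max_{0\le l<b_j^2}|b_j^l\theta|\quad(\theta\in Z_j),\qquad\|x\|_m=\sup_jP_j^m\nu_j(x_j)\quad\Big(x\in\prod_jZ_j\Big).$$
Let $\Lambda$ be the group of all $x$ with $\|x\|_m<\infty$ for every $m$, topologized by these group norms. For $T\subseteq\N$ let $\pi_T$ be the coordinate projection and $\Lambda_T=\pi_T\Lambda$. We write $\pi_n=\pi_{\{1,\dots,n\}}$ and regard $Z_j$ as a subgroup of $\Lambda$.
\end{Notation}

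Since $\|x\|_m\le\frac12\|x\|_{m+1}$, the sets $W_m=\{x:\|x\|_m\le1\}$, $m\ge2$, form a neighborhood basis. By \eqref{mult}, $W_m$ is the polar of the characters $x\mapsto kb_j^lx_j$ with $l<b_j^2$ and $1\le k\le P_j^m/4$. So $\Lambda$ is locally quasi--convex. It is clearly complete and metrizable. The inequality $\|x-\pi_nx\|_m\le P_{n+1}^{-1}\|x\|_{m+1}$ shows that $\pi_n$ tends to the identity uniformly on compact sets. In particular $\Lambda$ is Polish.

\begin{Lemma}\label{refl}
The group $\Lambda$ is reflexive.
\end{Lemma}

\begin{proof}
As $\Lambda$ is metrizable and locally quasi--convex, $\alpha_\Lambda$ is an embedding. Its image is closed by completeness. Let $\eta\in\Lambda^{\wedge\wedge}$. Since $\pi_n$ factors through a finite subgroup, $\eta_n:\chi\mapsto\eta(\chi\circ\pi_n)$ belongs to $\alpha_\Lambda(\Lambda)$. Let $B\subseteq\Lambda^\wedge$ be compact, hence equicontinuous. For compact $K\subseteq\Lambda$ we have $\sup_{\chi\in B}\|\chi-\chi\circ\pi_n\|_K\to0$. By the continuity of $\eta$, it follows that $\eta_n\to\eta$ uniformly on $B$. So $\eta\in\alpha_\Lambda(\Lambda)$.
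\end{proof}

\begin{Proposition}\label{split}
Let $\N$ be the disjoint union of $I$ and $J$, and let $\Gamma=\Lambda_I\times\Lambda_J^\wedge$. Every closed subgroup of $\Gamma$ is a topological direct factor, and $\Gamma$ is strongly reflexive.
\end{Proposition}

\begin{proof}
For $T\subseteq\N$ let $\sigma_T$ be the continuous projection of $\Gamma$ which is $\pi_T$ on the first factor and the adjoint of $\pi_T$ on the second. The group $\sigma_{\{j\}}\Gamma$ has order $p_j$, and $\sum_{j\le n}\sigma_{\{j\}}\gamma\to\gamma$ for all $\gamma\in\Gamma$.

Fix $T$. Choose $0\le k_n<p_1\cdots p_n$ such that, for $j\le n$, the residue of $k_n$ modulo $p_j$ is $1$ if $j\in T$ and $0$ otherwise. For $x\in\Lambda$ the first $n$ coordinates of $k_nx-\pi_Tx$ vanish. The others are $k_nx_j$ or $(k_n-1)x_j$, and $|k_n|,|k_n-1|\le P_j$ for $j>n$. Hence
$$\|k_nx-\pi_Tx\|_m\le P_{n+1}^{-1}\|x\|_{m+2}.$$
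So $k_nx\to\pi_Tx$ uniformly on compact sets. Consequently $k_n\chi\to\chi\circ\pi_T$ in the dual group, and $k_n\gamma\to\sigma_T\gamma$ for all $\gamma\in\Gamma$.

Thus a closed subgroup $H\le\Gamma$ is invariant under all these projections. For each $j$ the group $\sigma_{\{j\}}H\le H$ is either trivial or equal to $\sigma_{\{j\}}\Gamma$. Let $T$ be the set of those $j$ for which it is not trivial. Both $H$ and $\sigma_T\Gamma$ are the closure of $\sum_{j\in T}\sigma_{\{j\}}\Gamma$. So $H=\sigma_T\Gamma$ and $\Gamma/H\cong\sigma_{\N\setminus T}\Gamma$.

Direct factors, duals and finite products of reflexive groups are reflexive. By \ref{refl}, $\Gamma$ and all its closed subgroups and Hausdorff quotients are reflexive. The same holds for $\Gamma^\wedge\cong\Lambda_J\times\Lambda_I^\wedge$, which has the same form as $\Gamma$.
\end{proof}

\begin{Lemma}\label{notnuc}
If $I$ is infinite, then $\Lambda_I$ is not nuclear.
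\end{Lemma}

\begin{proof}
Let $j\ge2$, $b=b_j$ and $d=b^2$. Since $p_j>b^d$, for every $\omega\in\{0,2\}^d$ there is $x_\omega\in Z_j$ whose representative in $[0,1)$ has $\omega$ as its first $d$ digits in base $b$. Then $b^{l-1}x_\omega$ is represented in $[\omega_l/b,(\omega_l+1)/b)$ for $1\le l\le d$. Hence
\begin{equation}\label{digits}
\nu_j(x_\omega)<3/b,\qquad\nu_j(x_\omega-x_{\omega'})>1/b\quad(\omega\ne\omega').
\end{equation}
The set $B$ of all characters $x\mapsto b_j^lx_j$ with $j\in I$ and $0\le l<b_j^2$ is equicontinuous. If $\Lambda_I$ were nuclear, \ref{small}(i) would give $r$ with $\rho_1(W_r\cap\Lambda_I,B)\le1$. By \ref{rank}(ii) with $n=1$ and $t=1/(4b)$, the set $W_r\cap\Lambda_I$ would be the union of at most $(12b)^{4b}$ sets of $\|\cdot\|_B$--diameter at most $1/b$. For large $j\in I$ we have $3P_j^r\le b$, so all $x_\omega$ lie in $W_r$. Now \eqref{digits} gives $2^{b^2}\le(12b)^{4b}$, which is false for large $b$.
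\end{proof}

\begin{Lemma}\label{notk}
If $I$ is the set of even and $J$ the set of odd numbers, then $\Gamma=\Lambda_I\times\Lambda_J^\wedge$ is not a $k$--space.
\end{Lemma}

\begin{proof}
Let $2\le n<j$ and $a=\lfloor b_j/(3P_j^n)\rfloor$, so that $a\ge b_j/(6P_j^n)$. Take $x_\omega\in Z_j$ as above with $\omega_1=2$, and put $u_{n,j}=ax_\omega$. Then
$$\tfrac13P_j^{-n}\le|u_{n,j}|\le\nu_j(u_{n,j})\le P_j^{-n}.$$
Hence $u_{n,j}\in W_n$ and $\|u_{n,j}\|_{n+1}\ge P_j/3$. By \eqref{mult} there is a positive integer $\ell\le P_j^n$ with $|\ell u_{n,j}|>\frac14$. Put $\chi_{n,j}(x)=\ell x_j$. Since $|\chi_{n,j}(x)|\le P_j^{-1}\|x\|_{n+1}$, these characters tend to $0$ in the dual group as $j\to\infty$ with $n$ fixed. Let
$$Y=\{(u_{n,2k},\chi_{n,2k+1}):2\le n<k\}\subseteq\Gamma\setminus\{0\}.$$
Choosing first $n$ and then $k$ large, we see that $0\in\overline Y$. So $Y$ is not closed.

A compact subset of $\Gamma$ lies in a set $K\times(W_m\cap\Lambda_J)^\circ$ with $K$ compact. This set contains no point of $Y$ with $n\ge m$, because $u_{n,2k+1}\in W_m$ and $|\chi_{n,2k+1}(u_{n,2k+1})|>\frac14$. For each $n<m$ it contains only finitely many, because $\|\cdot\|_{n+1}$ is bounded on $K$. Thus $Y$ meets every compact set in a finite set.
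\end{proof}

\begin{Theorem}\label{counter}
\begin{itemize}
\item[(i)] There is a strongly reflexive Polish group which is not nuclear.
\item[(ii)] There is a strongly reflexive $k_\omega$--group which is not nuclear.
\item[(iii)] There is a strongly reflexive group which is neither nuclear nor a $k$--space.
\end{itemize}
\end{Theorem}

\begin{proof}
The groups $\Lambda$, $\Lambda^\wedge$ and the group $\Gamma$ of \ref{notk} are strongly reflexive by \ref{split}. By \ref{notnuc}, $\Lambda$ and $\Gamma$ are not nuclear, and by \ref{kgroups} neither is $\Lambda^\wedge$. Being the dual of a metrizable group, $\Lambda^\wedge$ is a $k_\omega$--group (\cite{Diss}, \cite{Chasco}). Finally, $\Gamma$ is not a $k$--space by \ref{notk}.
\end{proof}

\begin{Questions}
Can quasi--completeness be replaced by reflexivity in \ref{Main}(i)?

Is every connected strongly reflexive Polish group nuclear?
\end{Questions}

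\begin{thebibliography}{99}

\bibitem{ACDT} Ardanza--Trevijano, S., Chasco, M.J., Dom\'{\i}nguez, X. and Tkachenko, M., {\sl Precompact noncompact reflexive abelian groups}, Forum Math. {\bf 24} (2012), 289--302.

\bibitem{Diss} Au\ss enhofer, L., {\sl Contributions to the duality theory of abelian topological groups and to the theory of nuclear groups}, Dissertationes Math. {\bf 384}, 1999.

\bibitem{Aus} Au\ss enhofer, L., {\sl On the nuclearity of dual groups}, arXiv:1209.3993 (2012).

\bibitem{Buch} Banaszczyk, W., {\sl Additive Subgroups of Topological Vector Spaces}, Lecture Notes in Math. 1466, Springer, Berlin, 1991.

\bibitem{CKS} Cascales, B., K\c{a}kol, J. and Saxon, S.A., {\sl Metrizability vs. Fr\'echet--Urysohn property}, Proc. Amer. Math. Soc. {\bf 131} (2003), 3623--3631.

\bibitem{Chang} Chang, M.-C., {\sl A polynomial bound in Freiman's theorem}, Duke Math. J. {\bf 113} (2002), 399--419.

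\bibitem{Chasco} Chasco, M.J., {\sl Pontryagin duality for metrizable groups}, Arch. Math. {\bf 70} (1998), 22--28.

\bibitem{HM} Hern\'andez, S. and Macario, S., {\sl Dual properties in totally bounded abelian groups}, Arch. Math. {\bf 80} (2003), 271--283.

\bibitem{KK} K\=omura, T. and K\=omura, Y., {\sl \"Uber die Einbettung der nuklearen R\"aume in $(s)^A$}, Math. Ann. {\bf 162} (1966), 284--288.

\bibitem{Michael} Michael, E., {\sl $\aleph_0$--spaces}, J. Math. Mech. {\bf 15} (1966), 983--1002.

\bibitem{Noble} Noble, N., {\sl $k$--groups and duality}, Trans. Amer. Math. Soc. {\bf 151} (1970), 551--561.

\bibitem{Pietsch} Pietsch, A., {\sl Nuclear Locally Convex Spaces}, Springer, Berlin, 1972.

\bibitem{Tod} Todor\v{c}evi\'c, S., {\sl Analytic gaps}, Fund. Math. {\bf 150} (1996), 55--66.

\end{thebibliography}
\end{document}
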